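\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QED}{\hfill$\Box$}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title[Convex hulls of orbits of pairs of tensors]{Faces and Carath\'eodory
  Numbers of Convex Hulls of Orbits of Pairs of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that the convex hull of the $SO(3)$-orbit of two anisotropic symmetric
 $3\times 3$ tensors always has Carath\'eodory number at most $7$, that this
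 number is at least $6$ for an open set of pairs, and that coaxial faces cover
 the boundary exactly when the tensors commute.
 This improves the upper bound of Longinetti, Sgheri, and Sottile and disproves
 both of their conjectures.
\end{abstract}

\maketitle

\section*{Introduction}

A point in the convex hull of an orbit of a compact group is an average of
finitely many points of the orbit, and it is natural to ask how many are needed.
The least number that suffices for all points is the {\it Carath\'eodory number}
of the hull.
Such convex hulls are now called orbitopes~\cite{SSS}.
Their faces are well understood in polar representations~\cite{BGH,KS}, for
example in the space $W$ of anisotropic (trace-zero) symmetric $3\times 3$
tensors under $SO(3)$.
We consider $W^2=W\oplus W$, which is not polar.

This representation occurs in the study of proteins having two rigid domains
that move relative to each other~\cite{GLS05,LSS}.
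A paramagnetic ion bound to one domain has a magnetic susceptibility tensor in
$W$, and nuclear magnetic resonance of the other domain measures the average of
that tensor over the motion.
With two ions whose tensors $\chi_1,\chi_2$ are linearly independent, the
measurement is a point in the 10-dimensional convex hull $V$ of the orbit of
$(\chi_1,\chi_2)$.
The Carath\'eodory number of $V$ is the number of orientations that a model must
allow if it is to fit every admissible measurement.

Gardner, Longinetti, and Sgheri~\cite{GLS05} gave the bounds 4 and 10 for this
number.
Longinetti, Sgheri, and Sottile~\cite{LSS} lowered the upper bound to 8.
They studied the {\it coaxial faces} of $V$, which are those preserved by every
rotation that preserves some line, and they showed that these fill a
9-dimensional part of the boundary when $\chi_1$ and $\chi_2$ have no common
eigenvector.
They made two conjectures: that in this case the coaxial faces fill the entire
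boundary, and that the Carath\'eodory number of $V$ is at most 5.
We know of no later progress on the bounds or the conjectures.
The closest recent work is that of Zhou, Chen, and Xia~\cite{ZCX} on orthonormal
2-frames in $\R^3$, which gives a semidefinite description of $V$ when there is
a common eigenvector.

Our first result lowers the upper bound, with no genericity assumption.\medskip

\noindent{\bf Theorem~\ref{T:seven}.}
{\it The Carath\'eodory number of\/ $V$ is at most $7$.}\medskip

The second shows that the first conjecture fails for every pair to which it
applies.\medskip

\noindent{\bf Theorem~\ref{T:boundary}.}
{\it The boundary of\/ $V$ is the union of its coaxial faces if and only if
 $\chi_1$ and $\chi_2$ commute.}\medskip

The third disproves the second conjecture.\medskip

\noindent{\bf Theorem~\ref{T:six}.}
{\it There is a pair of tensors with no common eigenvector for which $V$ has a
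 face that is a $5$-dimensional simplex.
 The Carath\'eodory number of\/ $V$ is at least $6$ for all pairs in a
 neighborhood of this one.}\medskip

Thus the number of orientations needed for two ions is either 6 or 7 in the
worst case.
We have not been able to decide which.

The upper bound comes from a general statement, Proposition~\ref{P:degree}.
Fenchel~\cite{Fe} showed that the bound $d+1$ in Carath\'eodory's Theorem drops
to $d$ for connected subsets of $\R^d$; see~\cite{BK} for other extensions of
his result.
We show that it drops to $d-m$ when a connected compact group of dimension $m$
acts, provided that the faces with infinite stabilizer need fewer points.

In Section~\ref{S:coaxial} we fix notation and describe the coaxial faces.
Section~\ref{S:convex} contains the extension of Fenchel's theorem and the proof
of Theorem~\ref{T:seven}.
We prove Theorem~\ref{T:boundary} in Section~\ref{S:boundary} and
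Theorem~\ref{T:six} in Section~\ref{S:six}.

\section{Anisotropic tensors and coaxial faces}\label{S:coaxial}

Most of this section is adapted from~\cite{LSS}.
We include the short proofs, as we must allow tensors with repeated eigenvalues.

\subsection{Faces and lengths}

Let $X$ be a compact subset of a real vector space and $C=\conv X$.
A {\it face} of $C$ is the set where a linear function attains its maximum on
$C$, and we say that the function {\it supports} the face.
A face is {\it proper} if it is not $C$.
Every face is the convex hull of the points of $X$ that it contains, and two
faces whose relative interiors meet are equal.
The relative boundary $\partial C$ is the union of the proper faces.

The {\it length} of $y\in C$ is the least number of points of $X$ whose convex
hull contains $y$.
The Carath\'eodory number of $C$ is the greatest length of a point of $C$.
A point in a face $F$ has length at most $\dim F+1$, by Carath\'eodory's Theorem.

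\begin{lemma}\label{L:average}
 If a compact group $S$ of linear maps preserves both $C$ and a face $F$ of $C$,
 then $F$ is supported by an $S$-invariant linear function.
\end{lemma}

\noindent{\it Proof.}
 Let $L$ support $F$ and have maximum $\ell$ on $C$.
 Its average $L'$ over $S$ satisfies $L'\leq\ell$ on $C$.
 Equality holds at $y$ exactly when $S.y\subset F$, that is, when $y\in F$.
\QED

\subsection{Coaxial faces}

A rotation $R\in SO(3)$ acts on $Y=(Y_1,Y_2)\in W^2$ by
$R.Y=(RY_1R^T,RY_2R^T)$.
Throughout, $\chi=(\chi_1,\chi_2)\in W^2$ is a pair of linearly independent
tensors, $\calO$ is its orbit, and $V=\conv\calO$.
Then $\dim V=10$~\cite[\S3.2]{LSS}.
Choosing another basis for the span of $\chi_1$ and $\chi_2$ changes $V$ by an
equivariant linear isomorphism, which affects none of our statements.

For $\alpha\in\R^2$, write $Y_\alpha:=\alpha_1Y_1+\alpha_2Y_2$.
When $\alpha\neq 0$, let $M_\alpha>0$ be the largest eigenvalue of $\chi_\alpha$
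and $E_\alpha$ its eigenspace, which has dimension 1 or 2.
For a unit vector $e\in\R^3$, let $Q_e^+$ be the circle group of rotations about
$e$, and let $Q_e$ be the group of rotations preserving the line $\R e$.

Under $Q_e^+$, the space $W$ is the sum of a fixed line and two planes, and the
rotation by $\theta$ turns these planes through $\theta$ and $2\theta$.
Hence a linear function on $W^2$ restricts to a trigonometric polynomial of
degree at most 2 on each $Q_e^+$-orbit, and the $Q_e^+$-invariant linear
functions are
\[
   L_{e,\alpha}(Y)\ :=\ e^TY_\alpha e\,,\qquad \alpha\in\R^2\,.
\]
They are also $Q_e$-invariant.
We have $L_{e,\alpha}(R.\chi)=u^T\chi_\alpha u$, where $u=R^Te$.
So for $\alpha\neq0$ the maximum of $L_{e,\alpha}$ on $V$ is $M_\alpha$, and it
is attained on the face
\begin{equation}\label{Eq:coaxial}
   F_{e,\alpha}\ :=\ \conv\{R.\chi\mid R^Te\in E_\alpha\}\,.
\end{equation}
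Every infinite closed subgroup of $SO(3)$ contains some $Q_e^+$.
By Lemma~\ref{L:average}, the proper faces of $V$ with infinite stabilizer are
therefore exactly the $F_{e,\alpha}$.
These are the {\it coaxial faces}.

For unit vectors $e$ and $u$, set $X(e,u):=\{R.\chi\mid R^Te=\pm u\}$.

\begin{lemma}\label{L:circles}
 The convex hull of $X(e,u)$ has Carath\'eodory number at most $5$.
\end{lemma}

\noindent{\it Proof.}
 The set $X(e,u)$ is the union of two $Q_e^+$-orbits.
 Let $L$ be a linear function that is not constant on $X(e,u)$.
 The average of $L$ over $Q_e^+$ is some $L_{e,\alpha}$, so $L$ has the same mean
 $u^T\chi_\alpha u$ on both orbits, and its maximum on $X(e,u)$ exceeds this mean.
 Thus $L$ is not constant on an orbit where it attains the maximum.
 Having degree at most 2, it attains the maximum at most twice on that orbit.
 So boundary points of the convex hull have length at most 4.
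 Every point of the hull lies on a segment from a point of $X(e,u)$ to the
 boundary, and so has length at most 5.
\QED

\begin{remark}\label{R:seven}
 When $\dim E_\alpha=1$, the face $F_{e,\alpha}$ is the convex hull of one set
 $X(e,u)$.
 When $\dim E_\alpha=2$ it is larger, and it may have dimension 7.
 For example, let $\chi_1=\diag(-2,1,1)$ and $\chi_2=\diag(0,1,-1)$.
 Write $r=(0,\cos\theta,\sin\theta)^T$ and $s=(0,-\sin\theta,\cos\theta)^T$.
 The points of $\calO$ in $F_{e_1,(1,0)}$ are
 \[
   \bigl(\,I-3rr^T,\ \ \cos\varphi\,(e_1e_1^T-ss^T)
        +\sin\varphi\,(e_1s^T+se_1^T)\,\bigr)\,.
 \]
 Modulo constants, their entries span the seven independent functions
 $\cos2\theta$, $\sin2\theta$, $\cos\varphi$, $\cos\varphi\cos2\theta$,
 $\cos\varphi\sin2\theta$, $\sin\varphi\cos\theta$, and $\sin\varphi\sin\theta$.
 Thus the statement in the main theorem of~\cite{LSS} that faces have dimension
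 at most 6 needs a proviso, for instance that no $\chi_\alpha$ with $\alpha\neq0$
 has a repeated eigenvalue.
 We do not use that statement.
\end{remark}

\section{Convex hulls of invariant sets}\label{S:convex}

\subsection{An equivariant form of Fenchel's theorem}

We use these standard properties of the Brouwer degree (see~\cite[Ch.~VIII]{Dold}).
Let $N$ be a compact oriented $n$-manifold with boundary, $\Phi\colon N\to S^n$
a continuous map, and $\xi\not\in\Phi(\partial N)$.
The degree of $\Phi$ over $\xi$ is an integer which is unchanged by homotopies
during which the image of $\partial N$ avoids $\xi$.
It is zero if $\xi\not\in\Phi(N)$.
If the interior of $N$ is connected and $\Phi$ is locally injective there, then
$\Phi$ is a local homeomorphism of constant local degree $\pm1$ on the interior,
and its degree over $\xi$ is $\pm|\Phi^{-1}(\xi)|$.

\begin{proposition}\label{P:degree}
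 Let $H$ be a compact connected Lie group of dimension $m$ acting linearly on a
 real vector space.
 Let $X$ be a compact, path-connected, $H$-stable set whose convex hull $C$ has
 dimension $d$, and let $k\geq\max\{2,d-m\}$.
 Suppose that in every proper face of $C$ with infinite stabilizer, all points
 have length at most $k-1$.
 Then the Carath\'eodory number of $C$ is at most $k$.
\end{proposition}

\noindent{\it Proof.}
 We begin with the dimension count of~\cite[\S5]{LSS}.
 Let $F$ be a proper face with finite stabilizer and relative interior $F^\circ$.
 If $h.y=h'.y'$ with $h,h'\in H$ and $y,y'\in F^\circ$, then $h^{-1}h'$
 stabilizes $F$.
 Hence the map
 \begin{equation}\label{Eq:sweep}
    H\times F^\circ\ \longrightarrow\ \partial C\,,\qquad
    (h,y)\ \longmapsto\ h.y
 \end{equation}
 is locally injective.
 As $\partial C$ is a sphere of dimension $d-1$, invariance of domain gives
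 \begin{equation}\label{Eq:dim}
    \dim F\ \leq\ d-m-1\ \leq\ k-1\,.
 \end{equation}
 Together with the hypothesis, this shows that all points of $\partial C$ have
 length at most $k$.

 Suppose that some $x\in C$ has length greater than $k$.
 Then $x$ is in the relative interior of $C$.
 Fix $v\in X$, and let $y$ be the point where the ray from $v$ through $x$ leaves
 $C$.
 The length of $y$ is at least $k$, so a proper face $F$ containing $y$ has
 finite stabilizer and dimension at least $k-1$.
 Thus equality holds throughout~\eqref{Eq:dim}, and $y$ is in the relative
 interior of a simplex whose vertices $v_1,\dotsc,v_k$ lie in $X\cap F$.
 The relative interior of this simplex is an open subset of $F^\circ$.

 We collapse the simplex to a point.
 For each $j$, choose a path $\gamma_j\colon[0,1]\to X$ from $v_j$ to $v_1$.
 Let $\pi$ be the radial projection from $x$ onto $\partial C$, and let
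 $\Delta$ be the simplex of nonnegative $p\in\R^k$ with $\sum_jp_j=1$.
 Define
 \[
   \Phi_t\ \colon\ H\times\Delta\ \longrightarrow\ \partial C\,,\qquad
   \Phi_t(h,p)\ :=\ \pi\Bigl(\,\sum_{j=1}^k p_j\,h.\gamma_j(t)\Bigr)\,.
 \]
 The sum has length at most $k$, so it is never $x$, and $\Phi_t$ is a
 well-defined homotopy.
 Its domain is a compact orientable manifold with boundary, of dimension
 $m+k-1=d-1$.

 If $\Phi_t(h,p)=y$ with $p\in\partial\Delta$, then $x$ lies between $v$ and a
 point of length at most $k-1$, which is impossible.
 So the degree of $\Phi_t$ over $y$ is defined and does not depend on $t$.
 Since $\Phi_1(h,p)$ is independent of $p$, the image of $\Phi_1$ equals the
 image of $H\times\partial\Delta$.
 This misses $y$, and the degree is zero.
 On the other hand, on the interior of $H\times\Delta$, which is connected,
 $\Phi_0$ is a restriction of~\eqref{Eq:sweep}.
 It is locally injective there and it takes the value $y$, so its degree over $y$
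 is not zero.
 This is a contradiction.
\QED\smallskip

When $H$ is trivial, this is Fenchel's theorem for path-connected sets.
The hypothesis on faces cannot be dropped.
For a general orbit of $SO(3)$ in $W$ we have $d-m=2$, but the Carath\'eodory
number is 3~\cite{GLS05}.

\subsection{The Carath\'eodory number of $V$}

We apply Proposition~\ref{P:degree} twice, first to a coaxial face and then to
$V$.

\begin{lemma}\label{L:coaxial}
 Every point of a coaxial face has length at most $6$.
\end{lemma}

\noindent{\it Proof.}
 Let $F=F_{e,\alpha}$.
 If $\dim E_\alpha=1$, this follows from~\eqref{Eq:coaxial} and
 Lemma~\ref{L:circles}.

 Suppose that $\dim E_\alpha=2$.
 The rotations $R$ with $R^Te\in E_\alpha$ form a circle bundle over the unit
 circle of $E_\alpha$, so $X:=F\cap\calO$ is path-connected.
 It is stable under $Q_e^+$.
 Every $Y\in F$ satisfies the three independent equations
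 $Y_\alpha e=M_\alpha e$, and so $\dim F\leq 7$.

 A proper face $F'$ of $F$ with infinite stabilizer in $Q_e^+$ is preserved by
 all of $Q_e^+$.
 By Lemma~\ref{L:average}, it is supported by some $L_{e,\beta}$ which is not
 constant on $X$.
 Then the quadratic form $u^T\chi_\beta u$ is not constant on the unit circle of
 $E_\alpha$, so it attains its maximum there at just one pair of points $\pm u$.
 Thus $F'=\conv X(e,u)$, and its points have length at most 5 by
 Lemma~\ref{L:circles}.
 Now apply Proposition~\ref{P:degree} with $H=Q_e^+$, $m=1$, and $k=6$.
\QED

\begin{theorem}\label{T:seven}
 The Carath\'eodory number of\/ $V$ is at most $7$.
\end{theorem}

\noindent{\it Proof.}
 The proper faces of $V$ with infinite stabilizer are the coaxial faces.
 By Lemma~\ref{L:coaxial}, Proposition~\ref{P:degree} applies with $H=SO(3)$,
 $X=\calO$, $d=10$, $m=3$, and $k=7$.
\QED

\section{The boundary of $V$}\label{S:boundary}

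\begin{theorem}\label{T:boundary}
 The boundary of\/ $V$ is the union of its coaxial faces if and only if
 $\chi_1$ and $\chi_2$ commute.
\end{theorem}

The union of the coaxial faces is compact.
So when the tensors do not commute, the coaxial faces miss a nonempty open subset
of the boundary.
We prove the two implications in the following two lemmas.
The first is the real form of a fact about measurements on three-level quantum
systems~\cite{OGWA}.

\begin{lemma}
 If $\chi_1$ and $\chi_2$ commute, then every point of $\partial V$ lies in a
 coaxial face.
\end{lemma}

\noindent{\it Proof.}
 We may assume that $\chi_1$ and $\chi_2$ span the diagonal tensors in $W$.
 Consider the affine space of triples $(P_1,P_2,P_3)$ of symmetric $3\times3$
 matrices, each of trace 1, whose sum is $I$.
 The formula $Y_i=\sum_j(\chi_i)_{jj}P_j$ identifies it with $W^2$.
 Under this identification, $\calO$ is the set of triples of projections onto
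 three perpendicular lines.
 Hence $V$ is contained in the compact convex set $\calP$ of triples in which
 every $P_j$ is positive semidefinite.

 We claim that $V=\calP$.
 If each $P_j$ has rank at least 2, then the triples of symmetric matrices
 supported on the images of the $P_j$ form a space of dimension at least 9.
 Preserving the traces and the sum imposes at most 8 independent conditions, so
 $(P_1,P_2,P_3)$ is not an extreme point of $\calP$.
 Thus at an extreme point some $P_j$, say $P_1$, is the projection onto a line.
 Then $P_2$ and $P_3$ are supported on the perpendicular plane, and their sum is
 the projection onto that plane.
 Diagonalizing $P_2$ writes the triple as a convex combination of two points of
 $\calO$.
 This proves the claim.

 At a boundary point $Y$ of $\calP$, we have $P_je=0$ for some $j$ and some unit
 vector $e$.
 Choose $\alpha$ with $\chi_\alpha=I-3e_je_j^T$.
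 Then $Y_\alpha=I-3P_j$, and so $L_{e,\alpha}(Y)=1=M_\alpha$.
\QED

\begin{lemma}
 If $\chi_1$ and $\chi_2$ do not commute, then some point of $\partial V$ lies in
 no coaxial face.
\end{lemma}

\noindent{\it Proof.}
 The body $V$ is contained in the convex set
 \[
   K\ :=\ \{Y\in W^2\mid L_{e,\alpha}(Y)\leq M_\alpha
       \mbox{ for all unit vectors $e$ and all $\alpha\neq0$}\}\,.
 \]
 Suppose that the coaxial faces cover $\partial V$.
 Then $\partial V\subset\partial K$.
 As $V$ has interior points, this forces $V=K$.

 We first choose coordinates.
 A common eigenvector of $\chi_1$ and $\chi_2$ lies in the kernel of the nonzero
 skew-symmetric matrix $\chi_1\chi_2-\chi_2\chi_1$, so it is unique up to scale.
 If there is one, choose $\alpha\neq0$ so that $\chi_\alpha$ annihilates it.
 Otherwise choose any $\alpha\neq0$ with $\det\chi_\alpha=0$, which is possible
 as this determinant is an odd function of $\alpha$.
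 Changing the basis of the span and rotating, we may assume that
 $\chi_1=\diag(1,0,-1)$ and that any common eigenvector is a multiple of $e_2$.

 For small $s$ and $t$, let $u(t)$ be the unit eigenvector of $\chi_1+t\chi_2$
 near $e_1$, and let $v(s)$ be the unit eigenvector of $\chi_1+s\chi_2$ near
 $e_3$.
 They belong to the largest and to the smallest eigenvalue, respectively.
 These eigenvalues are simple, so $u$ and $v$ are smooth.
 If $t\neq t'$, then $u(t)$ and $u(t')$ are linearly independent, for otherwise
 they give a common eigenvector near $e_1$.
 The same holds for $v$.

 For a unit vector $u$, put $y(u):=(u^T\chi_1u,\,u^T\chi_2u)$, and let
 $\Omega\subset\R^2$ be the convex hull of all these points.
 The maximum of $\alpha\cdot y$ on $\Omega$ is $M_\alpha>0$, so $0$ is an
 interior point of $\Omega$.
 Set
 \[
    z(s,t)\ :=\ -y(u(t))-y(v(s))\,.
 \]
 We claim that $z(s,t)\in\Omega$ for all $(s,t)$ in some nonempty open rectangle.
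 As the tensors have trace zero, $z(0,0)=y(e_2)=(0,c)$ for some $c$.
 If $c=0$, the claim is clear.
 Otherwise, let $\lambda(t)$ be the largest eigenvalue of $\chi_1+t\chi_2$.
 Then $y(u(t))=(\lambda-t\lambda',\lambda')$, and
 \[
    \lambda''(0)\ =\ 2(\chi_2)_{12}^2+(\chi_2)_{13}^2\ >\ 0\,,
 \]
 since $e_1$ is not an eigenvector of $\chi_2$.
 Thus $z(0,t)=(0,\,c-\lambda''(0)t)+O(t^2)$.
 When $t$ has the sign of $c$, this curve leaves the point $(0,c)\in\Omega$ in
 the direction of the interior point $0$.
 So $z(0,t)$ is an interior point of $\Omega$ for small $t$ of that sign, and the
 claim follows.

 For $(s,t)$ in this rectangle, let $Y$ be the pair of diagonal matrices whose
 entries in the three diagonal positions are the points $y(u(t))$, $z(s,t)$, and
 $y(v(s))$ of $\Omega$.
 These sum to zero, so $Y\in W^2$.
 Every eigenvalue of $Y_\alpha$ is at most $M_\alpha$, so $Y\in K=V$.
 By construction, $Y$ lies in both $F_{e_1,(1,t)}$ and $F_{e_3,(-1,-s)}$.
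 Write $Y$ as a convex combination of points of $\calO$.
 Any point $R.\chi$ with positive weight lies in both faces, so that
 $R^Te_1=\pm u(t)$ and $R^Te_3=\pm v(s)$.
 Therefore $u(t)$ is perpendicular to $v(s)$ throughout the rectangle.
 But the vectors $u(t)$ span at least a plane, as do the vectors $v(s)$, and this
 is impossible in $\R^3$.
\QED

\section{A face with six vertices}\label{S:six}

Let $a>b>0$ be the numbers with
\begin{equation}\label{Eq:ab}
   a^2+b^2\ =\ \frac{58}{9}\qquad\mbox{and}\qquad ab\ =\ \frac{13\sqrt2}{18}\,,
\end{equation}
so that $a^2$ and $b^2$ are $(58\pm\sqrt{3026})/18$.
In this section we take
\begin{equation}\label{Eq:example}
  \chi_1\ =\ \left(\begin{array}{rrr}a&0&-1\\0&-a&0\\-1&0&0\end{array}\right)
  \qquad\mbox{and}\qquad
  \chi_2\ =\ \left(\begin{array}{rrr}0&a&0\\a&0&1\\0&1&0\end{array}\right)\ .
\end{equation}
Their commutator is $(2a^2-1)(e_1e_2^T-e_2e_1^T)$.
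Its kernel is spanned by $e_3$, which is not an eigenvector of $\chi_1$.
Thus $\chi_1$ and $\chi_2$ have no common eigenvector.

\begin{theorem}\label{T:six}
 For the pair~\eqref{Eq:example}, $V$ has a face that is a $5$-dimensional
 simplex.
 The Carath\'eodory number of\/ $V$ is at least $6$ for all pairs in a
 neighborhood of this one.
\end{theorem}

We give coordinates on the orbit, exhibit a linear function that is maximized at
exactly six rotations, and check that the resulting points are affinely
independent.

\subsection{Binary quartics}

Recall the spinor description of rotations~\cite{Cartan}.
Let $\nu(x,y):=(x^2-y^2,\ i(x^2+y^2),\ -2xy)^T$.
For complex numbers $z,w$ with $|z|^2+|w|^2=1$, there is a unique rotation
$R=R(z,w)$ such that
\[
   R^T\nu(x,y)\ =\ \nu(zx+wy,\ -\overline{w}x+\overline{z}y)\,.
\]
Every rotation arises from exactly two pairs $\pm(z,w)$.
Define complex-valued, real-linear functions $c_0,\dotsc,c_4$ on $W^2$ by
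\[
   \tfrac18\,\nu^T(Y_1+iY_2)\,\nu\ =\ \sum_{j=0}^4 c_j(Y)\,x^{4-j}y^j\,.
\]
For the pair~\eqref{Eq:example},
\[
  \nu^T(\chi_1+i\chi_2)\nu\ =\ a(\nu_1+i\nu_2)^2-2\nu_3(\nu_1-i\nu_2)
   \ =\ 4ay^4+8x^3y\,.
\]
So the quartic of $R(z,w).\chi$ is obtained from $x^3y+\frac{a}{2}y^4$ by
substituting $zx+wy$ for $x$ and $-\overline{w}x+\overline{z}y$ for $y$.
At this point of $\calO$,
\begin{equation}\label{Eq:coeffs}
 \begin{aligned}
   c_0&=-z^3\overline{w}+\tfrac{a}{2}\overline{w}^4\,,&\qquad
   c_1&=z^2(|z|^2-3|w|^2)-2a\,\overline{z}\,\overline{w}^3\,,\\
   c_4&=\overline{z}w^3+\tfrac{a}{2}\overline{z}^4\,,&
   c_3&=w^2(3|z|^2-|w|^2)-2a\,\overline{z}^3\,\overline{w}\,.
 \end{aligned}
\end{equation}

\subsection{The supporting function}

Let $L:=\RE(c_1-2b\,c_4)$, and write
\[
   \rho:=|z|^2,\qquad \sigma:=|w|^2,\qquad \tau:=\RE z^2,\qquad
   \zeta:=az+b\overline{z}\,.
\]

\begin{lemma}\label{L:max}
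 The maximum of $L$ on $\calO$ is $9\sqrt2/7$.
 It is attained at $R(z,w).\chi$ if and only if
 \begin{equation}\label{Eq:max}
    \rho=\tfrac25\sigma\,,\qquad \tau=-\tfrac{\sqrt2}{5}\sigma\,,
    \qquad\mbox{and}\qquad \sqrt2\,w^3=-\sigma\overline{\zeta}\,.
 \end{equation}
 Exactly six rotations satisfy these conditions.
\end{lemma}

\noindent{\it Proof.}
 Since $\RE z^4=2\tau^2-\rho^2$, the formulas~\eqref{Eq:coeffs} give
 \[
    L\ =\ (\rho-3\sigma)\tau-ab\,(2\tau^2-\rho^2)-2\RE(\zeta w^3)\,.
 \]
 By~\eqref{Eq:ab}, $|\zeta|^2=\frac{58}{9}\rho+\frac{13\sqrt2}{9}\tau$, and so
 \[
   \tfrac{1}{\sqrt2}\,\bigl|\sqrt2\,w^2+\overline{\zeta}\,\overline{w}\bigr|^2
   \ =\ \sqrt2\,\sigma^2+\tfrac{29\sqrt2}{9}\rho\sigma+\tfrac{13}{9}\tau\sigma
        +2\RE(\zeta w^3)\,.
 \]
 It follows that
 \begin{equation}\label{Eq:SOS}
   \tfrac{9\sqrt2}{7}(\rho+\sigma)^2-L\ =\
   G+\tfrac{1}{\sqrt2}\,\bigl|\sqrt2\,w^2+\overline{\zeta}\,\overline{w}\bigr|^2\,,
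 \end{equation}
 where
 \begin{align*}
   G\ &=\ \tfrac{71\sqrt2}{126}\rho^2-\rho\tau+\tfrac{13\sqrt2}{9}\tau^2
        -\tfrac{41\sqrt2}{63}\rho\sigma+\tfrac{14}{9}\tau\sigma
        +\tfrac{2\sqrt2}{7}\sigma^2\\
      &=\ \tfrac{71\sqrt2}{126}\bigl(\rho-\tfrac25\sigma\bigr)^2
        -\bigl(\rho-\tfrac25\sigma\bigr)\bigl(\tau+\tfrac{\sqrt2}{5}\sigma\bigr)
        +\tfrac{13\sqrt2}{9}\bigl(\tau+\tfrac{\sqrt2}{5}\sigma\bigr)^2\,.
 \end{align*}
 This is a positive definite form in $\rho-\frac25\sigma$ and
 $\tau+\frac{\sqrt2}{5}\sigma$, because
 $4\cdot\frac{71\sqrt2}{126}\cdot\frac{13\sqrt2}{9}>1$.
 As $\rho+\sigma=1$, the identity~\eqref{Eq:SOS} shows that $L\leq 9\sqrt2/7$,
 with equality exactly when both terms on the right vanish.
 The vanishing of $G$ is equivalent to the first two conditions
 in~\eqref{Eq:max}.
 These give $\sigma=5/7$, so $w\neq0$, and then the vanishing of the other term
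 is equivalent to the third condition.

 The first two conditions say that $z^2=\frac{\sqrt2}{5}\sigma(-1\pm i)$, which
 allows four values of $z$.
 For each, $|\zeta|^2=(\frac{116}{45}-\frac{26}{45})\sigma=2\sigma$.
 Hence the three solutions $w$ of the third condition do satisfy $|w|^2=\sigma$.
 This gives twelve pairs $(z,w)$ and six rotations.
\QED

\begin{lemma}\label{L:independent}
 The six points $R(z,w).\chi$ given by~\eqref{Eq:max} are affinely independent.
\end{lemma}

\noindent{\it Proof.}
 The conditions~\eqref{Eq:max} are homogeneous, and the
 functions~\eqref{Eq:coeffs} are homogeneous of degree 4 under real scaling.
 So we may rescale to $\sigma=1$.
 Fix $z$ and $w$ with
 \[
    z^2\ =\ \tfrac{\sqrt2}{5}(-1+i)\qquad\mbox{and}\qquad
    w^3\ =\ -\overline{\zeta}/\sqrt2\,.
 \]
 Then $|z|^2=\frac25$, $z^4=-\frac{4}{25}i$, and $z^6=\frac{4\sqrt2}{125}(1+i)$.
 With $\omega=e^{2\pi i/3}$, the six points come from the pairs $(z,\omega^jw)$
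 for $j=0,1,2$ and from their complex conjugates.
 Conjugating a pair conjugates each function in~\eqref{Eq:coeffs}.

 At $(z,\omega^jw)$, the value of $c_4$ is
 $-(a\overline{z}^2+\frac25b)/\sqrt2+\frac{a}{2}\overline{z}^4$.
 This does not depend on $j$, and its imaginary part is $7a/25\neq0$.
 At the same point, $c_0=\overline{\omega}^j\overline{w}\,p$ and
 $c_3=\overline{\omega}^j\overline{w}\,q$, where
 \[
    p\ :=\ -z^3-\frac{a\zeta}{2\sqrt2}\qquad\mbox{and}\qquad
    q\ :=\ -2a\overline{z}^3-\frac{\overline{\zeta}}{5\sqrt2}\,.
 \]
 We have
 $p\overline{q}=2az^6+\frac{1}{\sqrt2}(a^2+\frac15)z^3\zeta+\frac{a}{20}\zeta^2$,
 with
 \[
    \IM(z^3\zeta)\ =\ \tfrac{1}{25}(2\sqrt2\,b-4a)\qquad\mbox{and}\qquad
    \IM\zeta^2\ =\ \tfrac{\sqrt2}{5}(a^2-b^2)\,.
 \]
 Using $\sqrt2\,ab=13/9$ and $a^2>3$, we find that
 \begin{equation}\label{Eq:det}
    \frac{500}{\sqrt2\,a}\,\IM(p\overline{q})\ =\
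    24+\frac{260}{9}+\frac{52}{9a^2}-35a^2-5b^2\ <\ 0\,.
 \end{equation}

 Consider an affine dependency, with real coefficients $\lambda_j$ on the three
 points $(z,\omega^jw)$ and $\mu_j$ on their conjugates.
 Then $\sum\lambda_j+\sum\mu_j=0$, while applying $\IM c_4$ gives
 $\sum\lambda_j-\sum\mu_j=0$.
 So both sums vanish.
 Put $A:=\overline{w}\sum\lambda_j\overline{\omega}^j$ and
 $B:=w\sum\mu_j\omega^j$.
 Applying $c_0$ and $c_3$ gives
 \[
    Ap+B\overline{p}\ =\ 0\qquad\mbox{and}\qquad Aq+B\overline{q}\ =\ 0\,.
 \]
 The determinant of this system is $2i\IM(p\overline{q})$, which is not zero
 by~\eqref{Eq:det}.
 Hence $A=B=0$.
 The cube roots of unity are affinely independent over $\R$, so all the
 $\lambda_j$ and $\mu_j$ vanish.
\QED\medskip

\noindent{\it Proof of Theorem~\ref{T:six}.}
 By Lemmas~\ref{L:max} and~\ref{L:independent}, the face supported by $L$ is a
 5-dimensional simplex, and it meets $\calO$ only in its vertices
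 $R_1.\chi,\dotsc,R_6.\chi$.
 A convex combination of points of $\calO$ that lies in this face can involve
 only these vertices.
 So the barycenter $x=\frac16\sum_jR_j.\chi$ has length 6.

 Suppose that $\chi$ is the limit of pairs $\chi^{(n)}$ for which the
 Carath\'eodory number is at most 5.
 Then for each $n$ there are convex weights $p_j^{(n)}$ and rotations
 $S_j^{(n)}$ with
 \[
    \frac16\sum_{j=1}^6R_j.\chi^{(n)}\ =\
    \sum_{j=1}^5p_j^{(n)}\,S_j^{(n)}.\chi^{(n)}\,.
 \]
 By compactness, the weights and rotations converge along a subsequence.
 In the limit $x$ has length at most 5, which is a contradiction.
\QED

\begin{remark}
 It remains open whether the Carath\'eodory number of $V$ is ever equal to 7.
 By Lemma~\ref{L:coaxial} and~\eqref{Eq:dim}, a boundary point of length 7 would
 have to lie in a 6-dimensional face with finite stabilizer.
 We know of no such face.
\end{remark}

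\end{document}
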